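# Large time behavior of solutions of fully nonlinear parabolic equations in exterior domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the large time behavior of nonnegative solutions of $\partial_tu=F(D^2u)$ in an exterior domain of $\mathbf R^N$, $N\ge2$, with zero boundary values. Here $F$ is any uniformly elliptic, positively homogeneous operator. The behavior depends on the sign of the homogeneity $\beta$ of a stationary fundamental solution. The hole leaves the anomalous decay exponent unchanged if $\beta<0$ and creates a new exponent if $\beta>0$. If $\beta=0$, the decay carries a slowly varying factor which depends only on $F$. This factor is trivial for regular operators when $N\ge3$, and it is an anomalous power of $\log t$ for Barenblatt's equation in the plane.

## 1. Introduction

Let $N\ge2$. Let $K\subset\mathbf R^N$ be a compact set with $C^2$ boundary such that $0\in\operatorname{int}K$ and $\Omega:=\mathbf R^N\setminus K$ is connected. We study the behavior as $t\to\infty$ of the solution of

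$$
\begin{cases}
\partial_tu=F(D^2u)&\text{in }\Omega\times(0,\infty),\\
u=0&\text{on }\partial\Omega\times(0,\infty),\\
u(\cdot,0)=u_0&\text{in }\Omega.
\end{cases}\tag{1.1}
$$

The datum $u_0\not\equiv0$ is continuous on $\overline\Omega$, vanishes on $\partial\Omega$, and satisfies $0\le u_0\le Ce^{-c|x|^2}$ for some $C,c>0$.

For $0<\lambda\le\Lambda$, let $\mathcal M^+(X)$ and $\mathcal M^-(X)$ be the supremum and the infimum of $\operatorname{tr}(BX)$ over $\lambda I\le B\le\Lambda I$. Our only standing hypothesis on $F$ is that, for all symmetric matrices $X,Y$,

$$
\text{(F)}\qquad
\begin{cases}
\text{(i)}&\mathcal M^-(X-Y)\le F(X)-F(Y)\le\mathcal M^+(X-Y),\\
\text{(ii)}&F(cX)=cF(X)\quad\text{for }c\ge0.
\end{cases}
$$

We assume no convexity, smoothness or rotation invariance. Condition (F) covers the Pucci operators, homogeneous Bellman and Isaacs operators, and Barenblatt's equation of elasto-plastic filtration [4],

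$$
\partial_tu+\gamma|\partial_tu|=\Delta u,\qquad|\gamma|<1.\tag{1.2}
$$

In the whole space the large time behavior is known. Kamin, Peletier and Vázquez [18] treated (1.2), and Armstrong and Trokhimtchouk [2] treated the whole class (F). By [2], there is exactly one $a=a_0>0$ for which

$$
F(D^2\phi)+\tfrac12y\cdot\nabla\phi+a\phi=0\tag{E}
$$

has a positive solution $\phi_0$ in $\mathbf R^N$ with $\phi_0\le Ce^{-c|y|^2}$, and $\phi_0$ is unique up to a multiple. Nonnegative solutions with rapidly decaying data behave like a multiple of $t^{-a_0}\phi_0(x/\sqrt t)$. The exponent $a_0$ is *anomalous*: in general it is not given by a conservation law.

In exterior domains, the following is classical for the heat equation (see [8], [9], [13]).

- (H1) If $N\ge3$, the solution decays like $t^{-N/2}$, as it does in $\mathbf R^N$.
- (H2) If $N=2$, it decays like $t^{-1}(\log t)^{-1}$ where $|x|\asymp\sqrt t$, and like $t^{-1}(\log t)^{-2}$ on compact sets.

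Counterparts are known for the porous medium equation [5], [10], for the $p$-Laplace evolution [15], [16], and for Schrödinger semigroups with inverse square potentials [17]. These works rely on linearity, on conserved weighted masses, or on explicit self-similar solutions. None of these tools is available under (F). To our knowledge, even the decay rate for (1.1) has remained open, including for (1.2) and for the Pucci operators.

This paper gives the asymptotic profile of the solution of (1.1), both near the hole and far from it, for every $F$ satisfying (F).

The role of the dimension is taken by an exponent of Armstrong, Sirakov and Smart [1]. They proved that there are a unique $\beta=\beta(F)<1$ and a solution $\Xi\in C^1(\mathbf R^N\setminus\{0\})$ of $F(D^2\Xi)=0$ such that, for all $\sigma>0$,

$$
\begin{cases}
\Xi(\sigma x)=\sigma^\beta\,\Xi(x)\ \text{ and }\ \beta\,\Xi>0&\text{if }\beta\ne0,\\
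\Xi(\sigma x)=\Xi(x)+\log\sigma&\text{if }\beta=0.
\end{cases}\tag{1.3}
$$

This is their fundamental solution for the dual operator, with the sign reversed. For the Laplacian and for (1.2) we have $\beta=2-N$. For $\mathcal M^-$ we have $\beta=1-(N-1)\lambda/\Lambda$.

### 1.1 General operators

When $\beta>0$, a new self-similar solution appears.

**Proposition 1.1.** *Assume (F) and $\beta>0$. There is exactly one $a=a_1$ for which (E) has a positive solution $\phi_1$ in $\mathbf R^N\setminus\{0\}$ that tends to $0$ at the origin and decays faster than every power at infinity. The function $\phi_1$ is unique up to a multiple. Moreover,*

$$
a_1>a_0,\qquad c_*:=\lim_{y\to0}\frac{\phi_1(y)}{\Xi(y)}\in(0,\infty).
$$

Set $(a,\phi):=(a_0,\phi_0)$ if $\beta\le0$ and $(a,\phi):=(a_1,\phi_1)$ if $\beta>0$. We normalize $\phi(e_1)=1$, where $e_1=(1,0,\dots,0)$. The first theorem describes the solution at distances of order $\sqrt t$.

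**Theorem 1.1.** *Assume (F). There is a positive function $\ell$, depending only on $F$, with the following properties.*

*(a) For every $\Omega$ and $u_0$ as above, there is $C_*>0$ such that, for each $r>0$,*

$$
\lim_{t\to\infty}\frac{t^{a}}{\ell(t)}\,u(\sqrt t\,y,t)=C_*\phi(y)\quad\text{uniformly for }|y|\ge r.
$$

*(b) If $\beta\ne0$, then $\ell\equiv1$.*

*(c) If $\beta=0$, then $\ell$ is slowly varying, and either $\ell\equiv1$ or $\ell(t)\to0$ as $t\to\infty$.*

The second theorem describes the remaining region. Let $U$ be the positive solution of $F(D^2U)=0$ in $\Omega$ which vanishes on $\partial\Omega$, normalized as follows: $U\to1$ at infinity if $\beta<0$, and $U-\Xi$ is bounded if $\beta\ge0$. Define

$$
b(t):=
\begin{cases}
\phi(0)\,t^{-a}&\text{if }\beta<0,\\
2\phi(0)\,t^{-a}\ell(t)/\log t&\text{if }\beta=0,\\
c_*\,t^{-a-\beta/2}&\text{if }\beta>0.
\end{cases}
$$

**Theorem 1.2.** *With the constant $C_*$ of Theorem 1.1,*

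$$
\lim_{r\to0}\ \limsup_{t\to\infty}\ \sup_{x\in\Omega,\ |x|\le r\sqrt t}\ \frac{|u(x,t)-C_*b(t)U(x)|}{b(t)(1+U(x))}=0.
$$

*In particular, $u(\cdot,t)/b(t)\to C_*U$ locally uniformly in $\overline\Omega$.*

### 1.2 The critical case

When $\beta=0$ the stationary solution grows logarithmically, and (H2) suggests that $\ell(t)=1/\log t$. This turns out to be false, in two different ways.

**Theorem 1.3.** *Assume (F), $\beta=0$ and $N\ge3$. Suppose that $\phi_0$ is $C^2$ near the origin and that $F$ is $C^1$ near $D^2\phi_0(0)$. Then $\ell\equiv1$.*

If $F$ is convex or concave, then $\phi_0$ is $C^2$ by the Evans–Krylov theory [6]. Also $F(D^2\phi_0(0))=-a_0\phi_0(0)<0$, so $D^2\phi_0(0)\ne0$. Hence the regularity hypotheses hold for every convex or concave $F$ which is $C^1$ away from $0$. They also hold for $\mathcal M^-$. Indeed, $\phi_0$ is then radial, so $D^2\phi_0(0)$ is a negative multiple of $I$, and $\mathcal M^-$ is linear near that matrix.

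For (1.2) in the plane, write $\phi_0$ as a function of $\xi=|y|^2/4$. We shall see that $\xi\phi_0'+a_0\phi_0$ changes sign at exactly one point $\xi_*$. Set

$$
h(\xi):=1+\gamma\operatorname{sgn}(\xi-\xi_*),\qquad
\varpi(\xi):=\exp\int_0^\xi h,\qquad
\theta:=\frac{\phi_0(0)^2}{\int_0^\infty h\,\varpi\,\phi_0^2\,d\xi}.\tag{1.4}
$$

**Theorem 1.4.** *For equation (1.2) with $N=2$, one can take $\ell(t)=(\log t)^{-\theta}$. Furthermore,*

$$
\theta=1+\frac{4\gamma_E}{e}\,\gamma+O(\gamma^2)\quad\text{as }\gamma\to0,
$$

*where $\gamma_E$ is Euler's constant.*

Combining these results, we obtain the following decay rates.

**Corollary 1.1.** *On compact subsets of $\Omega$, the solution of (1.1) is asymptotic to a positive multiple of $U(x)$ times*

- *$t^{-a_0}$, if $F=\mathcal M^-$ and $\Lambda/\lambda<N-1$;*
- *$t^{-a_0}(\log t)^{-1}$, if $F=\mathcal M^-$, $N\ge3$ and $\Lambda/\lambda=N-1$;*
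- *$t^{-a_1-\beta/2}$, if $F=\mathcal M^-$ and $\Lambda/\lambda>N-1$;*
- *$t^{-a_0}(\log t)^{-1-\theta}$, for equation (1.2) with $N=2$.*

For critical operators not covered by Theorems 1.3 and 1.4, we prove that $\ell$ exists and is independent of the hole and the datum, but we do not compute it.

The proofs use only the comparison principle and interior estimates. The main tool is Lemma 2.2, which converts an additive error at one time into a multiplicative error of the same size for all later times. It takes the place of a conservation law. Its use of a weight outside a compact set is in the spirit of Harris-type arguments and of exponential separation for linear equations [14].

The oscillation arguments in Section 4 are related to those of [1] and [2]. The conical perturbation in Section 3 is related to the study of removable singularities in [7]. The barriers in the proof of Theorem 1.2, with a quadratic correction inside a thin paraboloid, adapt those of Ishige and Mukai [17, Lemma 3.1]. Expansions of $a_0$ for (1.2) go back to [3] and [12].

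Section 2 introduces self-similar variables and proves the stability lemma. Section 3 contains a priori estimates and the construction of subsolutions. Proposition 1.1 and Theorems 1.1 and 1.2 are proved in Section 4, and Theorems 1.3 and 1.4 in Section 5.

## 2. Preliminaries

The letters $C$ and $c$ stand for positive constants which may change from one occurrence to the next. We write

$$
B_\rho:=\{|y|<\rho\},\qquad A_\rho:=\{\rho\le|y|\le1/\rho\},\qquad\kappa:=\lambda/\Lambda .
$$

### 2.1 Solutions and self-similar variables

Solutions, subsolutions and supersolutions are continuous and are understood in the viscosity sense. We use the following standard facts (see [6], [11], [19]).

- Problem (1.1) has a unique bounded solution, and the comparison principle holds for bounded sub- and supersolutions.
- The difference of two solutions satisfies the Pucci inequalities. If it is nonnegative, it obeys the Krylov–Safonov Harnack inequality and the strong maximum principle.
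- Solutions satisfy interior $C^{1,\alpha}$ estimates, and locally uniform limits of solutions are solutions.

We extend the solution $u$ of (1.1) by zero to $K$. It is then a subsolution in $\mathbf R^N\times(0,\infty)$. A direct computation shows that

$$
\Gamma(x,t):=t^{-\kappa/2}e^{-|x|^2/(4\Lambda t)}
$$

satisfies $\partial_t\Gamma\ge\mathcal M^+(D^2\Gamma)$. Comparison with a time translate of $\Gamma$ shows that $u(\cdot,1)$ has Gaussian decay.

Set

$$
w(y,s):=u(e^{s/2}y,e^s),\qquad m(s):=w(e_1,s).
$$

In $D_\Omega:=\{(y,s):e^{s/2}y\in\Omega\}$, the function $w$ solves

$$
\partial_sw=\mathcal F[w]:=F(D^2w)+\tfrac12y\cdot\nabla w.\tag{2.1}
$$

Let $\mathcal P[z]:=\mathcal M^+(D^2z)+\frac12y\cdot\nabla z$. For a constant $c\ge0$ and smooth $z$, condition (F) gives

$$
\mathcal F[cv+z]\le c\,\mathcal F[v]+\mathcal P[z],\qquad
\mathcal F[cv-z]\ge c\,\mathcal F[v]-\mathcal P[z].\tag{2.2}
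$$

Iterating the Harnack inequality near the unit sphere, we find $k_0=k_0(N,\lambda,\Lambda)>0$ with the following property. Let $0<\rho\le1/2$ and $s\ge\sigma+1$. If $z\ge0$ is the difference of two solutions of (2.1) in $\{|y|>\rho/2\}\times(\sigma-1,s+1)$, then

$$
\max_{A_\rho}z(\cdot,\sigma)\le C_\rho\,e^{k_0(s-\sigma)}\min_{A_\rho}z(\cdot,s).\tag{2.3}
$$

In particular, $a\le k_0$ whenever (E) has a positive solution in $\mathbf R^N\setminus\{0\}$. We fix any $k\ge k_0+2$.

### 2.2 Preliminary lemmas

For $j=1,2$, choose a smooth positive function $\chi_j$ on $\mathbf R^N$ which equals $2N\lambda/k-|y|^2$ near the origin and $|y|^{-2k-2j}$ near infinity. Direct computation in these two regions gives $\rho_0\in(0,1/2)$ such that

$$
\mathcal P[\chi_j]+k\chi_j\le C\,1_A,\qquad A:=A_{\rho_0}.\tag{2.4}
$$

We need a way to measure errors which gives little weight to a small neighborhood of the origin. For a function $f$ on $\mathbf R^N$, let $\|f\|_*$ be the infimum of all $\eta>0$ for which there is a smooth bounded function $Z\ge0$ on $\mathbf R^N\times[0,1]$ with

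$$
\partial_sZ\ge\mathcal P[Z],\qquad Z(\cdot,0)\ge|f|,\qquad Z(\cdot,1)\le\eta\chi_1 .
$$

This is a seminorm, and it is monotone in $|f|$. Functions defined only on a subset of $\mathbf R^N$ are extended by zero.

**Lemma 2.1.** *For $0<\rho<1$,*

$$
\|\chi_1\|_*\le C,\qquad
\|1_{B_\rho}\|_*+\|\chi_2\,1_{\mathbf R^N\setminus A_\rho}\|_*\le C\rho^\kappa.\tag{2.5}
$$

*Consequently, if $|f_n|\le C\chi_2$ and $f_n\to0$ locally uniformly in $\mathbf R^N\setminus\{0\}$, then $\|f_n\|_*\to0$.*

**Proof.** For $\chi_1$, take $Z=e^{Cs}\chi_1$. For $1_{B_\rho}$, take

$$
Z=e^{1/(4\Lambda)}\rho^\kappa\,\Gamma(e^{s/2}y,\,e^s-1+\rho^2).
$$

The remaining bound follows from $\chi_2\le C\rho^2\chi_1$ for $|y|\ge1/\rho$. For the last assertion, split $f_n$ into its parts on $A_\rho$ and off $A_\rho$. □

In the next lemma, $D$ is the part in $\{0<s<S\}$, $S\in(1,\infty]$, of one of three sets: $\mathbf R^N\times\mathbf R$, $(\mathbf R^N\setminus\{0\})\times\mathbf R$, or a time translate of $D_\Omega$. We assume that $D\supset A\times(0,S)$.

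**Lemma 2.2.** *Let $v,V\ge0$ be continuous on $\overline D$ and bounded on bounded time intervals. Assume that $V\ge c_0e^{-(k-1)s}$ on $A\times[0,S)$, where $c_0>0$. Let $c\ge0$. Then the following hold in $\overline D\cap\{s\ge1\}$, with $C$ depending only on $c_0$ and $F$.*

*(i) Suppose that $v$ is a subsolution of (2.1), that $V$ is a supersolution, and that $v\le cV$ on the lateral boundary. Then*

$$
v\le(c+C\eta)V+C\eta e^{-ks}\chi_1,\qquad\eta:=\|(v-cV)_+(\cdot,0)\|_* .
$$

*(ii) Suppose that $v$ is a supersolution, that $V$ is a subsolution, and that $v\ge cV$ on the lateral boundary. Then*

$$
v\ge(c-C\eta)V-C\eta e^{-ks}\chi_1,\qquad\eta:=\|(cV-v)_+(\cdot,0)\|_* .
$$

**Proof.** We prove (i). Let $\eta'>\eta$, and choose $Z$ as in the definition of the seminorm. By (2.2), $cV+Z$ is a supersolution. Hence $v\le cV+\eta'\chi_1$ at $s=1$. For $s\ge1$, set

$$
\bar v:=\bigl[c+L\eta'(e^{-1}-e^{-s})\bigr]V+\eta'e^{-k(s-1)}\chi_1 .
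$$

By (2.2) and (2.4),

$$
\partial_s\bar v-\mathcal F[\bar v]\ge L\eta'e^{-s}V-C\eta'e^{-ks}1_A\ge0,
$$

provided that $L\ge C/c_0$. Therefore $v\le\bar v$. Letting $\eta'\to\eta$ proves (i).

For (ii), there is nothing to prove if $c\le L\eta$, because $v\ge0$. Otherwise we use the subsolution $cV-Z$ for $s\le1$, and the subsolution

$$
\bigl[c-L\eta'(e^{-1}-e^{-s})\bigr]V-\eta'e^{-k(s-1)}\chi_1
$$

for $s\ge1$. □

## 3. A priori estimates and subsolutions

We first show that the single value $m(s)$ controls the solution at time $s$.

**Proposition 3.1.** *Assume (F). For all sufficiently large $\sigma$ and all $s\ge\sigma$,*

$$
w(\cdot,s)\le C\,m(s)\chi_2,\qquad
C^{-1}e^{-k_0(s-\sigma)}\le\frac{m(s)}{m(\sigma)}\le Ce^{C(s-\sigma)}.\tag{3.1}
$$

*For each $\rho\in(0,1/2]$ there is $c_\rho>0$ such that, for all sufficiently large $s$,*

$$
w(\cdot,s)\ge c_\rho\,m(s)\quad\text{on }A_\rho.\tag{3.2}
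$$

*If $\beta>0$, then also $w(y,s)\le C\,m(s)|y|^\beta$ for all sufficiently large $s$.*

**Proof.** The strong maximum principle gives $m(s)>0$ for large $s$. Set $M(s):=\sup w(\cdot,s)/\chi_2$. Since $e^{Cs}\chi_2$ is a supersolution, $M$ is finite and

$$
M(s)\le e^{C(s-\sigma)}M(\sigma)\quad\text{for }s\ge\sigma\ge0.\tag{3.3}
$$

By (2.4), $e^{-ks}\chi_2$ is a supersolution outside $A$. Fix a large $s_0$. The comparison principle outside $A$ yields

$$
e^{ks}M(s)\le e^{ks_0}M(s_0)+C\sup_{s_0\le\sigma\le s}e^{k\sigma}\max_Aw(\cdot,\sigma).
$$

By (2.3), we have $\max_Aw(\cdot,\sigma)\le Ce^{k_0(s-\sigma)}m(s+1)$, and $m(s+1)\ge ce^{-k_0s}$. Since $k>k_0$, it follows that

$$
M(s)\le C\,m(s+1)\le C\,M(s+1)
$$

for large $s$. Together with (3.3), this shows that $M(s)$, $m(s)$ and $M(s+\tau)$ are comparable for $|\tau|\le1$. Now (3.1) and (3.2) follow from (2.3) and (3.3).

Let $\beta>0$ and let $t_0$ be large. In the region $\{x\in\Omega:|x|<\sqrt{t_0}\}\times(t_0/2,t_0]$, consider the supersolution

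$$
L\,\Xi\Bigl(\frac x{\sqrt{t_0}}\Bigr)+\frac{t_0-t}{t_0}-\frac{|x|^2}{2N\lambda t_0}.
$$

For a large fixed $L$ it is nonnegative, and it is at least $1/2$ where $t=t_0/2$ or $|x|=\sqrt{t_0}$. By (3.1), $u\le C\,m(\log t_0)$ in this region. Comparison at $t=t_0$ gives the last assertion for $|y|\le1$. For $|y|\ge1$ it follows from (3.1). □

We call $\psi$ a *$\mu$-subsolution* if $\mathcal F[\psi]+(a+\mu)\psi\ge0$, that is, if $e^{-(a+\mu)s}\psi$ is a subsolution of (2.1). We define $\mu$-supersolutions in the same way.

For the rest of this section, let $\beta\le0$, so that $(a,\phi)=(a_0,\phi_0)$. We construct subsolutions which are close to $\phi$ and vanish near the origin. Adding a multiple of $\Xi$ to $\phi$ does not work, because $F$ is nonlinear. Instead we add a cone to $\phi$ and replace the tip of the cone.

Let $p:=\nabla\phi(0)$, and let $\alpha\in(0,1]$ be such that

$$
|\phi(y)-\phi(0)-p\cdot y|\le C|y|^{1+\alpha}\quad\text{in }B_1.\tag{3.4}
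$$

Such an $\alpha$ exists by the interior estimates.

**Lemma 3.1.** *There is $L>0$ such that the following holds for all small $\rho>0$. Let $\mu\ge0$, and let $Z$ be a continuous function on $\{|y|\ge\rho\}$ which vanishes for $|y|\ge1$. Assume that:*

- *$|Z|\le\frac12\min_{\overline B_1}\phi$;*
- *$Z=Z_0+L\rho^\alpha|y|$ for $\rho\le|y|\le3\rho$, where $Z_0$ is a constant;*
- *$\phi+Z$ is a $\mu$-subsolution in $\{|y|>\rho\}$.*

*Then there is a $\mu$-subsolution $\psi\ge0$ in $\mathbf R^N$ such that $\psi=\phi+Z$ for $|y|\ge3\rho$ and*

$$
\|\psi-\phi\|_*\le C(\sup|Z|+\rho^\kappa).
$$

*Moreover, $\psi=0$ in $B_\epsilon$, where $\epsilon=\exp(-C\rho^{-1-\alpha})$ if $\beta=0$ and $\epsilon=\rho^C$ if $\beta<0$.*

**Proof.** For $0<|y|\le3\rho$, set

$$
\zeta(y):=\phi(0)+p\cdot y+Z_0+2L\rho^{1+\alpha}+\rho^{1+\alpha}\,\Xi(y/\rho)+|y|^2 .
$$

By (1.3), $y\cdot\nabla\Xi>0$. Hence $\mathcal F[\zeta]\ge2N\lambda-\frac32|p|\rho>0$, and $\zeta$ is a $\mu$-subsolution wherever it is positive.

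By (3.4), if $L$ is large, then $\zeta>\phi+Z$ on $|y|=\rho$ and $\zeta<\phi+Z$ on $|y|=3\rho$. Also $\zeta\le C+\rho^{1+\alpha}\Xi(y/\rho)$, which is negative in $B_\epsilon$ by (1.3). Define

$$
\psi:=
\begin{cases}
\max\{\zeta,0\}&\text{if }|y|\le\rho,\\
\max\{\zeta,\phi+Z\}&\text{if }\rho\le|y|\le3\rho,\\
\phi+Z&\text{if }|y|\ge3\rho.
\end{cases}
$$

Near every point, $\psi$ is a maximum of $\mu$-subsolutions. Since $0\le\psi\le C$ in $B_{3\rho}$, the bound on $\|\psi-\phi\|_*$ follows from (2.5). □

**Lemma 3.2.** *Let $\beta\le0$. For all small $\rho>0$, there is a $C\rho^\alpha$-subsolution $\psi_\rho\ge0$ in $\mathbf R^N$ which vanishes in $B_\epsilon$, with $\epsilon$ as in Lemma 3.1. It satisfies*

$$
\|\psi_\rho-\phi\|_*+\sup_{|y|\ge3\rho}|\psi_\rho-\phi|\le C(\rho^\alpha+\rho^\kappa).
$$

**Proof.** Let $\omega\ge0$ be supported in $B_1$, smooth away from the origin, and equal to $|y|$ near the origin. Set $Z:=L\rho^\alpha\omega$. Since $\omega$ is convex near the origin,

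$$
\mathcal F[\phi+Z]+a(\phi+Z)\ge\mathcal M^-(D^2Z)+\tfrac12y\cdot\nabla Z\ge-C\rho^\alpha1_{B_1}\quad\text{for }y\ne0.
$$

As $\phi\ge c$ in $B_1$, the function $\phi+Z$ is a $C\rho^\alpha$-subsolution for $y\ne0$. Lemma 3.1 now applies. □

## 4. Large time behavior of solutions

### 4.1 Convergence of the profile

Let $s_n\to\infty$. By Proposition 3.1 and the interior estimates, a subsequence of

$$
w_n(y,s):=\frac{w(y,s+s_n)}{m(s_n)}
$$

converges locally uniformly in $(\mathbf R^N\setminus\{0\})\times\mathbf R$. We call any function $v$ obtained in this way a *limit solution*. It is a positive solution of (2.1) with $v(e_1,0)=1$.

Write $m_v(s):=v(e_1,s)$. Then $v$ satisfies (3.1) and (3.2) for all $s\ge\sigma$, with $m_v$ in place of $m$. If $\beta>0$, it extends continuously by zero to $y=0$.

**Lemma 4.1.** *Let $v$ and $V$ be positive solutions of (2.1) in $(\mathbf R^N\setminus\{0\})\times\mathbf R$ which satisfy (3.1) and (3.2) for all times. Assume that, for all $\sigma\in\mathbf R$, $c\ge0$ and $s\ge\sigma+1$,*

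$$
\pm(v-cV)\le C\eta_\pm\bigl(V+m_V(\sigma)e^{-k(s-\sigma)}\chi_1\bigr),\qquad
\eta_\pm:=\frac{\|(v-cV)_\pm(\cdot,\sigma)\|_*}{m_V(\sigma)}.\tag{4.1$_\pm$}
$$

*Then $v/V$ is constant.*

**Proof.** By (3.1), both $m_v(\sigma)e^{k\sigma}$ and $m_V(\sigma)e^{k\sigma}$ tend to zero as $\sigma\to-\infty$. Set $q:=m_v/m_V$.

*Step 1: $v/V$ is bounded.* Taking $c=0$ in (4.1$_+$) and letting $\sigma\to-\infty$, we obtain

$$
v\le C\Bigl(\liminf_{\sigma\to-\infty}q(\sigma)\Bigr)V.\tag{4.2}
$$

It remains to bound $q$. By (3.1) and (3.2), we have $v\ge c_\rho'q(\sigma)V$ on $A_\rho\times\{\sigma\}$ for some $c'_\rho>0$. For $c=c_\rho'q(\sigma)$, Lemma 2.1 gives $\eta_-\le C\rho^\kappa c$. Fix $\rho$ small. Then (4.1$_-$) at $(e_1,0)$ yields

$$
m_v(0)\ge\tfrac12c_\rho'\,q(\sigma)\,m_V(0)-C\,m_v(\sigma)e^{k\sigma}.
$$

So $q(\sigma)$ stays bounded as $\sigma\to-\infty$.

*Step 2.* Let $\underline c:=\inf v/V$ and $\overline c:=\sup v/V$, and suppose that $\underline c<\overline c$. Along some sequence $\sigma\to-\infty$, one of the two nonnegative functions $v-\underline cV$ and $\overline cV-v$ is at least $\frac12(\overline c-\underline c)V$ at $(e_1,\sigma-1)$.

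Suppose that it is $\overline cV-v$. By (2.3) and (3.1), for each $\rho$ there is $\delta_\rho\in(0,\overline c)$, independent of $\sigma$, such that

$$
v\le(\overline c-\delta_\rho)V\quad\text{on }A_\rho\times\{\sigma\}.
$$

Off $A_\rho$ we still have $v\le\overline cV$. So for $c=\overline c-\delta_\rho$, Lemma 2.1 gives $\eta_+\le C\rho^\kappa\delta_\rho$. Fix $\rho$ small, apply (4.1$_+$), and let $\sigma\to-\infty$. We obtain $v\le(\overline c-\delta_\rho/2)V$ everywhere, contrary to the definition of $\overline c$.

In the other case, (4.1$_-$) gives $v\ge(\underline c+\delta_\rho/2)V$ in the same way, which is again a contradiction. □

**Proposition 4.1.** *Assume (F). As $\sigma\to\infty$,*

$$
\frac{w(y,s+\sigma)}{m(\sigma)}\to e^{-as}\phi(y)\ \text{ locally uniformly in }(\mathbf R^N\setminus\{0\})\times\mathbf R,
\qquad
\Bigl\|\frac{w(\cdot,\sigma)}{m(\sigma)}-\phi\Bigr\|_*\to0.
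$$

When $\beta>0$, the existence of $(a,\phi)$ is part of the assertion, so we prove the two propositions together.

**Proof of Propositions 1.1 and 4.1.** By Lemma 2.1, the second limit follows from the first. It is therefore enough to identify the limit solutions.

*The case $\beta\le0$.* Let $v=\lim w_n$ and $V:=e^{-as}\phi$. The functions $w_n$ are subsolutions in the whole space, and $\|(w_n-v)(\cdot,\sigma)\|_*\to0$ for each $\sigma$. Applying Lemma 2.2 (i) to $w_n$ and $V$ and letting $n\to\infty$, we obtain (4.1$_+$).

Next fix a small $\rho$. For large $n$, the function $\psi_\rho$ of Lemma 3.2 vanishes on the rescaled hole at all times $s\ge\sigma$. So Lemma 2.2 (ii) applies to $w_n$ and $e^{-(a+C\rho^\alpha)s}\psi_\rho$, with a constant independent of $\rho$. Letting $n\to\infty$ and then $\rho\to0$, we obtain (4.1$_-$). Lemma 4.1 now gives $v=V$.

*The case $\beta>0$.* Let $v$ and $V$ be two limit solutions, possibly arising from different holes and data. Both vanish at $y=0$, so Lemma 2.2 in the punctured space gives (4.1$_\pm$). Hence there is only one limit solution $v$.

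The function $v(y,s+\sigma)/m_v(\sigma)$ is also a limit solution. Therefore $v=e^{-a_1s}\phi_1(y)$ for some $a_1$ and some solution $\phi_1$ of (E). We have $\phi_1\le C|y|^\beta$ and $\phi_1\le C\chi_2$. Since $k$ may be taken arbitrarily large, $\phi_1$ decays faster than every power. Any other pair as in Proposition 1.1 gives a solution $V$ to which Lemmas 2.2 and 4.1 apply. This proves uniqueness.

To compare $a_1$ with $a_0$, take $V:=e^{-a_0s}\phi_0$. Then (4.1$_+$) holds by Lemma 2.2 (i), and hence so does (4.2), with $q(\sigma)=e^{(a_0-a_1)\sigma}$. Thus $a_1\ge a_0$.

Suppose that $a_1=a_0$. Then $\overline c:=\sup\phi_1/\phi_0$ is finite. The function $\overline c\phi_0-\phi_1$ is positive near the origin, and hence at $e_1$ by (2.3). The first case of Step 2 in Lemma 4.1, which uses only (4.1$_+$), now gives a contradiction. So $a_1>a_0$.

It remains to study $\phi_1$ at the origin. Since $\mathcal F[\phi_1]<0<\mathcal F[\Xi]$, the comparison principle in $B_1\setminus\{0\}$ gives $\phi_1\ge c\,\Xi$ there. The interior estimates give $|y||\nabla\phi_1|\le C|y|^\beta$, and so $|F(D^2\phi_1)|\le C|y|^\beta$ in $B_1\setminus\{0\}$.

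Set $J(r):=\max_{|y|=r}\phi_1/\Xi$. In $B_r\setminus\{0\}$, compare $\phi_1$ with

$$
(J(r)+C'r^2)\,\Xi-Cr^\beta|y|^2,
$$

where first $C$ and then $C'$ are chosen large. We find $J(r')\le J(r)+C'r^2$ for $r'<r$. Hence $J(r)$ converges as $r\to0$ to some $c_*\in(0,\infty)$.

Every limit $P$ of $r^{-\beta}\phi_1(r\,\cdot)$ as $r\to0$ solves $F(D^2P)=0$ in $\mathbf R^N\setminus\{0\}$. It satisfies $P\le c_*\Xi$, with equality at some point of the unit sphere. By the strong maximum principle, $P=c_*\Xi$. This completes the proof. □

### 4.2 The amplitude

The following lemma allows us to change the comparison function infinitely many times.

**Lemma 4.2.** *Let $s_j$ be an increasing sequence with $s_{j+1}-s_j\to\infty$, and let $\mu_j\to0$. Let $\psi_j\ge0$ be bounded continuous functions on $\mathbf R^N$ such that $\psi_j\to\phi$ uniformly on $A$ and $\sum_j\|\psi_j-\phi\|_*<\infty$. Put $\mu(s):=\mu_j$ on $[s_j,s_{j+1})$ and*

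$$
Q(s):=m(s)\exp\Bigl(as+\int_{s_1}^s\mu\Bigr).
$$

*(i) Suppose that each $\psi_j$ is a $\mu_j$-subsolution which vanishes on $e^{-s/2}K$ for $s\ge s_j$. Then*

$$
\liminf_{s\to\infty}Q(s)>0,\qquad\liminf_{s\to\infty}Q(s)\ge\limsup_{j\to\infty}Q(s_j).
$$

*(ii) Suppose that each $\psi_j$ is a $\mu_j$-supersolution in $e^{-s/2}\Omega$ for $s_j\le s\le s_{j+1}$. Then*

$$
\limsup_{s\to\infty}Q(s)<\infty,\qquad\limsup_{s\to\infty}Q(s)\le\liminf_{j\to\infty}Q(s_j).
$$

**Proof.** We prove (i). Let $\hat w(y,s):=w(y,s)Q(s)/m(s)$, and let $C$ be the constant of Lemma 2.2. Fix a large $J$. Starting from $c_J:=Q(s_J)$, define

$$
\eta_j:=c_j^{-1}\|(c_j\psi_j-\hat w(\cdot,s_j))_+\|_*,\qquad c_{j+1}:=(1-C\eta_j)c_j .
$$

Since $a+\mu_j\le k-1$, Lemma 2.2 (ii) gives

$$
\hat w(\cdot,s)\ge c_{j+1}\psi_j-Cc_j\eta_j\,e^{-(s-s_j)}\chi_1
\quad\text{for }s_j+1\le s\le s_{j+1}.\tag{4.3}
$$

As long as $C\eta_j\le1/2$, evaluating (4.3) at $s_{j+1}$ shows that

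$$
\eta_{j+1}\le\tfrac12\eta_j+\|\psi_{j+1}-\psi_j\|_* .
$$

By Proposition 4.1, the initial value $\eta_J$ tends to zero as $J\to\infty$. Hence the induction continues for all $j\ge J$, and $\sum_{j\ge J}\eta_j\to0$ as $J\to\infty$.

Evaluating (4.3) at $e_1$ gives $Q(s)\ge(1-o(1))Q(s_J)$ on all the intervals $[s_j+1,s_{j+1}]$ with $j\ge J$, where $o(1)\to0$ as $J\to\infty$. On $[s_j,s_j+1]$ we have $Q(s)/Q(s_j)\to1$ by Proposition 4.1. This proves (i).

Assertion (ii) follows in the same way from Lemma 2.2 (i), with $c_{j+1}:=(1+C\eta_j)c_j$. □

**Proof of Theorem 1.1.** Let $u$ and $\tilde u$ be two solutions, with holes $K$ and $\tilde K$ and amplitudes $m$ and $\tilde m$. We claim that $\tilde m/m$ has a finite positive limit.

Assume first that $K\subset\tilde K$. We apply Lemma 2.2 (i) in the domain of $\tilde w$, with

$$
v=\frac{\tilde w(\cdot,\sigma+\cdot)}{\tilde m(\sigma)},\qquad
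V=\frac{w(\cdot,\sigma+\cdot)}{m(\sigma)},\qquad c=1 .
$$

By Proposition 4.1, $\eta\to0$ as $\sigma\to\infty$. Evaluating at $e_1$ and using (3.1), we obtain

$$
\frac{\tilde m(s)}{m(s)}\le(1+o(1))\frac{\tilde m(\sigma)}{m(\sigma)}\quad\text{for all }s\ge\sigma+1,
$$

where $o(1)\to0$ as $\sigma\to\infty$. So $\tilde m/m$ has a finite limit, possibly zero. The same argument with $V=e^{-as}\phi$ shows that

$$
\lim_{s\to\infty}e^{as}m(s)\ \text{ exists and is finite.}\tag{4.4}
$$

For general holes, choose $R$ with $\tilde K\subset RK$. The solution $u(x/R,t/R^2)$ has the hole $RK$ and the amplitude $m(s-2\log R)$, which is asymptotic to $R^{2a}m(s)$ by Proposition 4.1. By the previous step, $m/\tilde m$ has a finite limit. By symmetry, so does $\tilde m/m$. The claim follows.

Now fix one solution, with amplitude $m_0$. If the limit (4.4) is positive for $m_0$, set $\ell:=1$. Otherwise set, for large $t$,

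$$
\ell(t):=t^a\int_0^1m_0(\log t+\tau)\,d\tau .
$$

In this case $\ell(t)\to0$ and $|t\ell'|\le C\ell$, and $\ell$ is slowly varying by Proposition 4.1. Assertions (a) and (c) now follow from the claim, Proposition 4.1 and (3.1).

For (b), we show that the limit (4.4) is positive when $\beta\ne0$. For every small $\epsilon$ we find a $\mu$-subsolution $\psi\ge0$ which vanishes in $B_\epsilon$ and satisfies

$$
\mu+\|\psi-\phi\|_*+\max_A|\psi-\phi|\le C\epsilon^c.\tag{4.5}
$$

If $\beta<0$, this is Lemma 3.2. If $\beta>0$, take $\psi:=(\phi-\delta\chi_1)_+$ with $\delta=C\epsilon^\beta$, so that $\psi$ vanishes in $B_\epsilon$. By (2.2) and (2.4),

$$
\mathcal F[\phi-\delta\chi_1]+(a+\mu)(\phi-\delta\chi_1)\ge\mu\phi-C\delta1_A\ge0
$$

for $\mu=C'\delta$ with $C'$ large. This gives (4.5).

Let $K\subset B_R$. We apply Lemma 4.2 (i) with $s_j=j^2$ and $\epsilon_j=Re^{-s_j/2}$, for large $j$. Since $\mu(s)$ is integrable, the limit (4.4) is positive. □

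**Proof of Theorem 1.2.** We first construct $U$. Solve $F(D^2U)=0$ in $\Omega\cap B_n$ with $U=0$ on $\partial\Omega$. On $\partial B_n$, prescribe $U=\Xi$ if $\beta\ge0$ and $U=1$ if $\beta<0$. These solutions lie between $\Xi-C$ and $\Xi+C$ in the first case, and between $1+C\Xi$ and $1$ in the second. A subsequence converges as $n\to\infty$ to the required function. It is unique, by comparison with $(1\pm\delta)U$.

By homogeneity we may assume that $C_*=1$. Put $g(t):=t^{-a}\ell(t)$ and $\beta_+:=\max\{\beta,0\}$, and let $K\subset B_R$. Fix $\eta\in(0,1/4)$.

We use Theorem 1.1 together with the behavior of $\phi$ at the origin and of $U$ at infinity. For every sufficiently small $r$, there is $T$ such that

$$
|u-bU|\le\eta\,bU,\qquad bU\ge c\,r^{\beta_+}g
\quad\text{for }|x|=r\sqrt t,\ t\ge T.\tag{4.6}
$$

In the region $D_r:=\{x\in\Omega,\ |x|<r\sqrt t,\ t>T\}$ we also have $|b'|U\le Cg/t$. The constants $c$ and $C$ do not depend on $r$. Define

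$$
\zeta^\pm:=(1\pm2\eta)\,b(t)U(x)\pm L\,\frac{g(t)}t\,(R^2-|x|^2)\pm L'\,t^{-k}\chi_1\Bigl(\frac x{\sqrt t}\Bigr).
$$

We check the differential inequalities for $r<\rho_0$. By (2.4), the last term has the right sign. The Hessian of the middle term contributes $2N\lambda Lg/t$, also with the right sign. The time derivatives of the first two terms are at most $C(1+Lr^2)g/t$ in absolute value, when $T$ is large. Hence, if $L$ is large and then $r$ is small, $\zeta^+$ is a supersolution and $\zeta^-$ is a subsolution in $D_r$.

On $\partial\Omega$ we have $\zeta^-\le0\le\zeta^+$. On $|x|=r\sqrt t$ we have $\zeta^-\le u\le\zeta^+$ by (4.6), provided that $Lr^2\le c\eta r^{\beta_+}$. This holds for small $r$, because $\beta<1$. The same inequalities hold at $t=T$ if $L'$ is large. Therefore

$$
\zeta^-\le u\le\zeta^+\quad\text{in }D_r.
$$

Finally, $g/t+t^{-k}=o(b)$ as $t\to\infty$. For large $t$, we also have $g|x|^2/t\le Cr\,b(1+U)$ in $D_r$. Letting $t\to\infty$, then $r\to0$, and then $\eta\to0$ proves the theorem. □

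## 5. Proofs of Theorems 1.3 and 1.4

In this section $\beta=0$ and $(a,\phi)=(a_0,\phi_0)$. We fix an integer $n>2/\kappa$ and set $s_j:=j^n$. Only large $j$ are considered. Note that

$$
\sum_js_j^{-\kappa/2}<\infty,\qquad\sum_j\Bigl(\frac{s_{j+1}-s_j}{s_j}\Bigr)^2<\infty.\tag{5.1}
$$

**Proof of Theorem 1.3.** After a linear change of the space variables, we may assume that the derivative of $F$ at $D^2\phi(0)$ is the trace. Inequality (3.4) holds with $\alpha=1$. Let $L$ be as in Lemma 3.1.

Fix small constants $r_0$ and $\epsilon_0$. For small $\rho$, set

$$
\rho_1:=\frac{2L\rho}{\epsilon_0},\qquad\delta:=\epsilon_0\rho_1^{5/2}.
$$

We define a radial function $Z$ of $r=|y|$ as follows.

- On $[\rho_1,r_0]$, let $Z=-\delta r^{-1/2}$.
- On $[\rho,\rho_1]$, let $Z$ be the affine $C^1$ continuation. Its slope is $\frac12\epsilon_0\rho_1=L\rho$.
- On $[r_0,2r_0]$, cut $Z$ off smoothly, and let $Z=0$ for $r\ge2r_0$.

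Then $|Z|\le C\rho^2$. We estimate $E:=\mathcal F[\phi+Z]+a(\phi+Z)$ on each piece.

For $\rho_1<r<r_0$, since $N\ge3$,

$$
\Delta Z=\frac\delta2\Bigl(N-\frac52\Bigr)r^{-5/2}\ge\frac\delta4r^{-5/2},\qquad
|D^2Z|\le C\delta r^{-5/2}\le C\epsilon_0 .
$$

If $r_0$ and $\epsilon_0$ are small, the $C^1$ regularity of $F$ gives

$$
F(D^2\phi+D^2Z)-F(D^2\phi)\ge\frac\delta8r^{-5/2}.
$$

As $Z'>0$, it follows that $E\ge\frac\delta8r^{-5/2}-a\delta r^{-1/2}\ge0$.

For $\rho<r<\rho_1$, the function $Z$ is convex and increasing. Hence, for small $\rho$,

$$
E\ge\lambda(N-1)\frac{L\rho}{r}-a|Z|\ge\frac{\lambda\epsilon_0}2-C\rho^2\ge0.
$$

For $r\ge r_0$ we have $E\ge-C\delta\,1_{B_{2r_0}}$.

Near $r=\rho_1$, the function $\phi+Z$ is $C^{1,1}$, so the inequality holds across that sphere in the viscosity sense as well. Thus $\phi+Z$ is a $C\rho^{5/2}$-subsolution in $\{|y|>\rho\}$.

Lemma 3.1 now provides a $C\rho^{5/2}$-subsolution $\psi\ge0$ which vanishes for $|y|<\exp(-C\rho^{-2})$ and satisfies $\|\psi-\phi\|_*\le C\rho^\kappa$. Take $\rho=C's_j^{-1/2}$ with $C'$ large, and call the resulting function $\psi_j$. It vanishes on $e^{-s/2}K$ for $s\ge s_j$. By (5.1), Lemma 4.2 (i) applies, with $\mu_j=Cs_j^{-5/4}$. Since $\mu(s)$ is integrable, the limit (4.4) is positive. Therefore $\ell\equiv1$. □

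**Proof of Theorem 1.4.** By uniqueness, $\phi$ is radial. We use the variable $\xi=|y|^2/4$, and in this proof we normalize $\phi(0)=1$.

*Step 1: the radial equation.* The function $e^{-a's}\psi(\xi)$ solves (2.1) if and only if

$$
(\xi\psi')'+h_\psi\,(\xi\psi'+a'\psi)=0,\qquad
h_\psi:=1-\gamma\operatorname{sgn}(\xi\psi'+a'\psi).\tag{5.2}
$$

Where $\psi>0$, the function $G:=-\xi\psi'/\psi$ satisfies

$$
G'=h_\psi\,(a'-G)+G^2/\xi.\tag{5.3}
$$

Hence $G$ can cross the value $a'$ only upward and transversally. For $\psi=\phi$ we have $G(0)=0$, and $G$ must exceed $a$ somewhere because $\phi$ decays exponentially in $\xi$. So there is exactly one crossing point $\xi_*$, and $h_\phi=h$.

For constant $h_\psi=1+\gamma$, the exponentially decaying solutions of (5.2) are the multiples of

$$
e^{-(1+\gamma)\xi}\,\mathsf U\bigl(1-a',1,(1+\gamma)\xi\bigr),\tag{5.4}
$$

where $\mathsf U$ is Tricomi's confluent hypergeometric function.

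*Step 2: solutions which vanish on a small circle.* Let $a'=a+\mu$ with $\mu>0$ small. Multiply (5.4) by the constant for which it agrees with $\phi$ on $(\xi_*,\infty)$ when $\mu=0$. This function is positive on $[\xi_*-c,\infty)$. Its logarithmic derivative $G$ crosses $a'$ at a single point $\xi_\mu=\xi_*+O(\mu)$.

We continue it to the left of $\xi_\mu$ as a $C^1$ solution of the linear equation with coefficient $1-\gamma$, and call the result $\psi_\mu$. By (5.3), $\psi_\mu$ solves the nonlinear equation (5.2) to the right of its largest zero.

The linear equation has a regular singular point at $\xi=0$, and its solutions depend smoothly on $\mu$. Therefore

$$
\begin{aligned}
\psi_\mu&=\phi+O(\mu)+d_\mu\,(1+O(\xi))\log\xi&&\text{for }\xi\le1,\\
|\psi_\mu-\phi|&\le C\mu e^{-c\xi}&&\text{for }\xi\ge1,
\end{aligned}\tag{5.5}
$$

where $d_\mu:=\lim_{\xi\to0}\xi\psi_\mu'=O(\mu)$.

The coefficient used for $\psi_\mu$ differs from $h$ only between $\xi_*$ and $\xi_\mu$, and there $\xi\psi_\mu'+a'\psi_\mu=O(\mu)$. We integrate the derivative of $\xi\varpi(\psi_\mu'\phi-\psi_\mu\phi')$ over $(0,\infty)$ and obtain

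$$
d_\mu=\mu\int_0^\infty h\,\varpi\,\psi_\mu\phi\,d\xi+O(\mu^2)=\frac\mu\theta+O(\mu^2).
$$

By (5.5), the largest zero of $\psi_\mu$ lies on a circle $|y|=\epsilon_\mu$ with

$$
2\log\frac1{\epsilon_\mu}=\frac\theta\mu+O(1).\tag{5.6}
$$

We redefine $\psi_\mu:=0$ in $B_{\epsilon_\mu}$. Then $\psi_\mu$ is a $\mu$-subsolution in $\mathbf R^2$, and it is a $\mu$-supersolution outside $\overline B_{\epsilon_\mu}$. Using (5.5) for $|y|\ge\mu$ and (2.5) for $|y|<\mu$, we get

$$
\|\psi_\mu-\phi\|_*\le C\mu|\log\mu|+C\mu^\kappa\le C\mu^{\kappa/2}.
$$

*Step 3: the amplitude.* Let $L$ be a large constant. By (5.1) and (5.6), Lemma 4.2 (i) applies with $\mu_j=\theta/(s_j-L)$, and Lemma 4.2 (ii) applies with $\mu_j=\theta/(s_{j+1}+L)$. In both cases, (5.1) shows that $\int^s\mu-\theta\log s$ converges as $s\to\infty$.

Hence the function $\tilde Q(s):=m(s)e^{as}s^\theta$ is bounded above and below by positive constants for large $s$, and

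$$
\limsup_{j\to\infty}\tilde Q(s_j)\le\liminf_{s\to\infty}\tilde Q(s)\le\limsup_{s\to\infty}\tilde Q(s)\le\liminf_{j\to\infty}\tilde Q(s_j).
$$

So $\tilde Q$ has a finite positive limit, and we can take $\ell(t)=(\log t)^{-\theta}$.

*Step 4: the expansion of $\theta$.* The pair $(a,\xi_*)$ solves the two equations $G_{\rm in}(\xi_*)=a$ and $G_{\rm out}(\xi_*)=a$. Here $G_{\rm in}$ comes from the regular solution with coefficient $1-\gamma$, and $G_{\rm out}$ comes from (5.4).

At $\gamma=0$ we have $a=\xi_*=1$ and $G_{\rm in}=G_{\rm out}=\xi$. By (5.3), $\partial_aG_{\rm in}=e^\xi-1$ and $\partial_aG_{\rm out}=-1$, so the Jacobian of the system is nonzero. The implicit function theorem and the uniqueness of $(a_0,\phi_0)$ show that $a$, $\xi_*$ and $\theta$ are smooth in $\gamma$ near $0$.

Let $\dot a$ and $\dot G$ denote derivatives with respect to $\gamma$ at $\gamma=0$. Differentiating (5.3) gives $\dot G'=\dot G+\dot a-|1-\xi|$. Hence

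$$
\dot G=\dot a\,(e^\xi-1)-\xi\quad\text{for }\xi<1,\qquad
\dot G=\xi-\dot a\quad\text{for }\xi>1 .
$$

Continuity at $\xi=1$ gives $\dot a=2/e$. Since $\log\phi=-\int_0^\xi G(\tau)\tau^{-1}d\tau$, differentiating (1.4) and integrating by parts yields

$$
\begin{aligned}
\frac{d}{d\gamma}\frac1\theta\Big|_{\gamma=0}
&=2\int_0^\infty e^{-\xi}\Bigl(\operatorname{sgn}(\xi-1)-\frac{\dot G}\xi\Bigr)d\xi\\
&=-2\dot a\Bigl(\int_0^1\frac{1-e^{-\xi}}\xi\,d\xi-\int_1^\infty\frac{e^{-\xi}}\xi\,d\xi\Bigr)
=-\frac{4\gamma_E}e .
\end{aligned}
$$

As $\theta=1$ at $\gamma=0$, the proof is complete. □

**Proof of Corollary 1.1.** Apply Theorem 1.2. The factor $\ell$ is given by Theorem 1.1 (b) in the first and third cases, by Theorem 1.3 in the second, and by Theorem 1.4 in the fourth. □

## References

[1] S. N. Armstrong, B. Sirakov and C. K. Smart, Fundamental solutions of homogeneous fully nonlinear elliptic equations, Comm. Pure Appl. Math. 64 (2011).

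[2] S. N. Armstrong and M. Trokhimtchouk, Long-time asymptotics for fully nonlinear homogeneous parabolic equations, Calc. Var. Partial Differential Equations 38 (2010); arXiv:0903.3068.

[3] D. G. Aronson and J. L. Vázquez, Calculation of anomalous exponents in nonlinear diffusion, Phys. Rev. Lett. 72 (1994).

[4] G. I. Barenblatt, *Scaling, Self-similarity, and Intermediate Asymptotics*, Cambridge University Press, 1996.

[5] C. Brändle, F. Quirós and J. L. Vázquez, Asymptotic behaviour of the porous media equation in domains with holes, Interfaces Free Bound. 9 (2007).

[6] L. A. Caffarelli and X. Cabré, *Fully Nonlinear Elliptic Equations*, American Mathematical Society, 1995.

[7] L. Caffarelli, Y. Y. Li and L. Nirenberg, Some remarks on singular solutions of nonlinear elliptic equations III, Comm. Pure Appl. Math. 66 (2013).

[8] J. A. Cañizo, A. Gárriz and F. Quirós, Large-time estimates for the Dirichlet heat equation in exterior domains, arXiv:2503.01492.

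[9] P. Collet, S. Martínez and J. San Martín, Asymptotic behaviour of a Brownian motion on exterior domains, Probab. Theory Related Fields 116 (2000).

[10] C. Cortázar, F. Quirós and N. Wolanski, Near field asymptotics for the porous medium equation in exterior domains. The critical two-dimensional case, arXiv:1610.04772.

[11] M. G. Crandall, H. Ishii and P.-L. Lions, User's guide to viscosity solutions of second order partial differential equations, Bull. Amer. Math. Soc. 27 (1992).

[12] N. Goldenfeld, O. Martin, Y. Oono and F. Liu, Anomalous dimensions and the renormalization group in a nonlinear diffusion process, Phys. Rev. Lett. 64 (1990).

[13] L. A. Herraiz, A nonlinear parabolic problem in an exterior domain, J. Differential Equations 142 (1998).

[14] J. Húska and P. Poláčik, Exponential separation and principal Floquet bundles for linear parabolic equations on $\mathbf R^N$, Discrete Contin. Dyn. Syst. 20 (2008).

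[15] R. G. Iagar and J. L. Vázquez, Asymptotic analysis for the $p$-Laplacian evolution equation in an exterior domain, Ann. Inst. H. Poincaré Anal. Non Linéaire 26 (2009).

[16] R. G. Iagar and J. L. Vázquez, Anomalous large-time behaviour of the $p$-Laplacian flow in an exterior domain in low dimension, J. Eur. Math. Soc. 12 (2010).

[17] K. Ishige and A. Mukai, Large time behavior of solutions of the heat equation with inverse square potential, arXiv preprint (2017).

[18] S. Kamin, L. A. Peletier and J. L. Vázquez, On the Barenblatt equation of elasto-plastic filtration, Indiana Univ. Math. J. 40 (1991).

[19] L. Wang, On the regularity theory of fully nonlinear parabolic equations I, II, Comm. Pure Appl. Math. 45 (1992).
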